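\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algpseudocode}
\usepackage{algorithm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\links}{\emph{links()}}
\newcommand{\jump}{\emph{jump()}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{\textbf{The Query Complexity of Local PageRank Ranking}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many queries does it take to rank $k$ nodes of an $n$-node directed graph by PageRank, when a query returns either the neighbours of a node or a random node?
Bressan, Peserico and Pretto proved a lower bound of $\Omega(n^{2/3})$, and later an upper bound of $O(n^{2/3}\log^{1/3}n)$, for constant $k$, accuracy and confidence.
We close this gap and determine the dependence on all these parameters.
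For every fixed damping factor, ranking $k$ nodes of score at least $p$ with separation $\epsilon$ and error probability $\eta$ takes
$\Theta(\min\{n,\ \lambda/p,\ (k\lambda n^2)^{1/3}\})$
queries in expectation, where $\lambda=\epsilon^{-2}\ln(k/\eta)$.
The algorithm knows neither $n$ nor $p$, and the lower bound holds under every exploration model built from local and global queries.
We then let the damping factor $\alpha$ approach $1$. With $L=1/(1-\alpha)$, the cost becomes
$\min\{n,\ L\lambda/p,\ (k\lambda Ln^2)^{1/3}+L(k\lambda n)^{1/2}\}$
up to logarithmic factors, and we show that these factors cannot all be dropped.
\end{abstract}

\section{Introduction}
Consider a few nodes of a graph too large to be read, and the task of ordering them by PageRank with a small probability of error.
Bressan, Peserico and Pretto~\cite{source} proved that, for a constant number of nodes with scores of order $p$, this takes $\Omega(\min\{1/p,n^{2/3}\})$ queries under any natural exploration model.
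Is this bound attained? And what does one pay for more nodes, a finer separation, a higher confidence, or a larger damping factor?

For a fixed damping factor we answer up to constant factors.
Let $k$ be the number of nodes, $\epsilon$ the separation, $\eta$ the error probability, and $\lambda=\epsilon^{-2}\ln(k/\eta)$. The optimal expected number of queries is
\begin{equation}\label{eq:fixed}
\Theta\Big(\min\Big\{\,n,\ \ \lambda/p,\ \ (k\lambda n^2)^{1/3}\Big\}\Big)
\end{equation}
(Theorems~\ref{thm:ub} and~\ref{thm:lb}).
In particular, the worst case for constant $k,\epsilon,\eta$ is $\Theta(n^{2/3})$, and $k$ nodes cost only $O((k\log k)^{1/3})$ times as much as two.

When the damping factor $\alpha$ may approach $1$, let $L=1/(1-\alpha)$ and
\begin{equation}\label{eq:Q}
Q=\min\Big\{\,n,\ \ L\lambda/p,\ \ (k\lambda Ln^2)^{1/3}+L(k\lambda n)^{1/2}\Big\}.
\end{equation}
We show that the optimal cost is $O(Q\log(n/\eta))$ and $\Omega(Q/\log\log(8L))$ (Theorems~\ref{thm:ubL} and~\ref{thm:lbL}).
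Ignoring logarithms, the worst case for constant $k,\epsilon,\eta$ thus grows as $L^{1/3}n^{2/3}$ until $L=n^{1/4}$, then as $L\sqrt n$, and is linear from $L=\sqrt n$ on.
One might expect the exact answer to be $\Theta(Q)$ throughout. This is false (Theorem~\ref{thm:logs}).

\paragraph{Motivations and Related Work.}
Local PageRank estimation goes back to Chen et al.~\cite{CGS}, and the first lower bounds to Bar-Yossef and Mashiach~\cite{BM}.
Sampling random walks handles scores above $p$ with about $1/p$ queries~\cite{Avr,Borgs,source}, which is linear in $n$ for a typical node.
The lower bound of~\cite{source} left open whether all scores can be handled at sublinear cost.
Its authors later showed that they can~\cite{BPPa,BPPb}: for fixed $\alpha$, one score is approximated within $1\pm\epsilon$, with probability $1-\eta$, using at most
\[
O\big(n^{2/3}\,\epsilon^{-2/3}\ln^{1/3}(n)\,\ln^{2/3}(1/\eta)\big)
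\]
queries. This is the best upper bound we are aware of in this model.
In terms of expected cost, (\ref{eq:fixed}) saves a factor $(\ln n\cdot\ln(1/\eta))^{1/3}$ and shows that what remains is necessary.
We know of no earlier tight bound in this model for the dependence on $k$, $\epsilon$, $\eta$ or $\alpha$.

A parallel line of work charges one query per arc.
There, Wang et al.~\cite{WWWY} proved that the cost is $\Theta(n^{1/2}m^{1/4})$ on graphs with $m$ arcs, and Thorup and Wang~\cite{TW} proved instance optimality up to polylogarithmic factors on a large class of graphs. Both treat $\alpha$ as a constant.
That cost is linear in $n$ on dense graphs, so these results do not give~(\ref{eq:fixed}).

Several of our tools are borrowed.
Combining backward exploration~\cite{Andersen} with forward walks is due to Lofgren et al.~\cite{Lofgren}.
Our estimator is a variant of theirs and of the subgraph estimator of~\cite{BPPb}, and we follow~\cite{BPPa,BPPb} in using random nodes to learn about outdegrees.
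We charge the backward exploration to PageRank contributions as in~\cite{Andersen,WWWY}, stop sampling in the manner of~\cite{DKLR}, and estimate $n$ from collisions as in~\cite{BPPc}.
Our first hard instance develops the ``strong ancestor'' of~\cite{source}, and is analysed by a standard change of measure.
The link between PageRank and random spanning forests is also known~\cite{Wilson,Liao}.
The main new ingredients are an exploration driven by outdegree bounds that can never be wrong, a cheap way of growing one tree of a random forest backwards from its root, and a hard instance based on hidden cycles.

\paragraph{Organization of the Paper.}
Sections~\ref{sec:pr} and~\ref{sec:model} fix the notation and the problem.
Section~\ref{sec:fixed} establishes~(\ref{eq:fixed}), and Section~\ref{sec:L} deals with damping factors close to $1$.
The proofs are in the Appendix.

\section{PageRank}\label{sec:pr}
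Let $G$ be a directed graph on $n$ nodes, possibly with self-loops, and let $\out(u)$ be the number of children of $u$.
Let $\alpha\in(0,1)$ and $L=1/(1-\alpha)$.
At each node it visits, a \emph{walk} makes a \emph{stop move} with probability $1-\alpha$, and then it \emph{ends} at that node.
Otherwise it moves to a uniformly random child, or is lost if there is none.
A walk visits at most $L$ nodes in expectation.

Given a node $v$, let $\pi(z)$ be the probability that the walk from $z$ ends at $v$. The PageRank score of $v$ is
\[
P(v)=\frac1n\sum_z\pi(z).
\]
This is the definition used in~\cite{source}. Restarting lost walks at a random node would multiply all scores by a common factor, which does not affect the ranking.
Conditioning on the first move gives, for every node $u$,
\begin{equation}\label{eq:step}
\alpha\sum_{y:\,u\to y}\pi(y)\le \out(u)\,\pi(u).
\end{equation}

\section{Exploration Models and Problem Definition}\label{sec:model}
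\subsection{Exploration Models}
As in~\cite{source}, a \emph{graph exploration model} offers two kinds of possibly randomized queries.
The output of a global query depends only on the node set. The output of a local query on $u$ may also depend on the arcs incident to $u$.
Our algorithms use the global query \jump, which returns a uniformly random node, and the local query \links, which returns all parents and children of a node.
They query only nodes already discovered, and they do not know $n$.

For the lower bounds we disclose the node set and allow \links\ on any node.
This simulates every graph exploration model at no extra cost.
Only queries are counted; computation is free.

\subsection{Local Ranking}
An instance consists of $G$ and $k\ge2$ distinct \emph{targets}.
Let $\epsilon\in(0,1]$ and $\eta\in(0,1/3]$.
An algorithm is \emph{$(\epsilon,\eta)$-correct} if, on every instance, with probability at least $1-\eta$ it returns an ordering of the targets in which $v$ precedes $v'$ whenever $P(v)\ge(1+\epsilon)P(v')$.
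Its \emph{cost} on an instance is its expected number of queries.
An \emph{$(n,k,p)$-instance} has $n$ nodes and $k$ targets, all of score at least $p$; note that this forces $k\le n$ and $p\le 1/k$.
Throughout,
\[
\lambda=\frac{\ln(k/\eta)}{\epsilon^2},\qquad
\gamma=\frac\epsilon8,\qquad
\zeta=\frac{\eta}{100k},\qquad
M=\Big\lceil\frac{16\ln(2/\zeta)}{\gamma^2}\Big\rceil=\Theta(\lambda).
\]

\section{Fixed Damping Factor}\label{sec:fixed}
This section proves~(\ref{eq:fixed}).
We reduce the estimation of a score to finding a suitable set of ancestors (Subsection~\ref{sub:kernel}), show how to find one (Subsection~\ref{sub:greedy}), and assemble the algorithm (Subsection~\ref{sub:rank}).
We then give the matching lower bound (Subsection~\ref{sub:lb}).
The lemmas hold for every $\alpha$ and are used again in Section~\ref{sec:L}.

\subsection{Accurate Kernels}\label{sub:kernel}
Fix a target $v$. A \emph{kernel} is a set $S\ni v$ of nodes on which \links\ has been called.
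Let $\pi_S(z)$ be the probability that the walk from $z$ visits only nodes of $S$ and ends at $v$.
\begin{definition}
A kernel $S$ is \emph{$r$-accurate} if $\pi(z)-\pi_S(z)\le r$ for every node $z$.
\end{definition}
\noindent Let $D=\sum_{z\in S}\pi_S(z)$. For $u\notin S$ let
\[
a_S(u)=\alpha\sum_{y:\,u\to y}\pi_S(y),\qquad \rho_S(u)=a_S(u)/\out(u),
\]
and set $\rho_S(u)=0$ if $u\in S$ or $u$ has no children.
Both $D$ and $a_S$ can be computed without further queries, while $\rho_S(u)$ becomes known when $u$ is queried.
Let $R$ be the sum of $\rho_S$ over the nodes visited by a walk, counted with multiplicity. Simulating the walk with \links\ reveals $R$.
\begin{lemma}\label{lem:kernel}
Let $S$ be a kernel.
\begin{enumerate}
\item If $\rho_S\le r/L$ everywhere, or if $\pi(u)\le r$ for all $u\notin S$, then $S$ is $r$-accurate.
\item For a walk from a uniformly random node, $P(v)=D/n+\E R$. If $S$ is $r$-accurate, then $\E R^j\le j!\,r^{j-1}\,\E R$ for all integers $j\ge 2$.
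\end{enumerate}
\end{lemma}
\noindent So about $\lambda r/P(v)$ walks suffice once we hold an $r$-accurate kernel.

\subsection{Exploring with Unknown Outdegrees}\label{sub:greedy}
We would like to add to $S$ the nodes with large $\rho_S$, but we do not know their outdegrees.
A \emph{sample of rate $g$} is obtained by calling \jump\ a Poisson number of times with mean $g$, and calling \links\ on each node returned.
The parent lists tell us, for every node $u$ at once, which children of $u$ were sampled.
Let $d(u)$ be the number of distinct sampled children of $u$, or $1$ if there are none.

Rescaling $d(u)$ by $n/g$ would give an estimate of $\out(u)$, and making all these estimates reliable would cost a logarithmic factor.
We use $d(u)$ \emph{without rescaling}.
It is then a lower bound on $\out(u)$ with certainty, for every $u$ that has a child.
It is too small by a factor of about $n/g$, but that loss is incurred anyway on the nodes whose children the sample misses.

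The procedure Greedy$(v,b)$, with budget $b>0$, starts from $S=\{v\}$ and repeats the following $\lceil b\rceil$ times.
It computes $\beta=\max_{u\notin S}a_S(u)/d(u)$, records the pair $(S,L\beta)$, then queries a maximizing node and adds it to $S$.
It halts early after recording $\beta=0$, an empty maximum being $0$.
It returns the recorded pair $(S,r)$ with the smallest $r$.
\begin{lemma}\label{lem:greedy}
Greedy$(v,b)$ makes at most $b+2$ queries, and its kernel is always $r$-accurate.
With probability at least $15/16$ over the sample,
$r\le 32L(1+n/g)\,nP(v)/b$.
\end{lemma}

\subsection{KernelRank}\label{sub:rank}
The term $D/n$ requires an estimate of $n$.
The procedure CountNodes calls \jump\ until $M$ of its calls have returned a node that it had already seen.
If it has seen $c_t$ distinct nodes before its $t$-th call, it returns $\hat n=\frac1M\sum_t c_t$.
\begin{lemma}\label{lem:count}
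CountNodes has cost $O(\sqrt{n\lambda}+\lambda)$. Moreover $\hat n\ge1$, $\E\hat n=n$, and $|n/\hat n-1|\le\gamma$ with probability at least $1-\zeta$.
\end{lemma}
\noindent KernelRank (Algorithm~\ref{alg}) works in rounds. Here $C$ is a large constant and
\[
q(k,n)=(k\lambda n^2)^{1/3}+(k\lambda n)^{1/2}.
\]
All targets share the sample and the walks, which is why the cost grows so slowly with $k$.

\begin{algorithm}[h]
\caption{KernelRank}\label{alg}
\begin{algorithmic}
\While{the number $k'$ of unresolved targets is positive}
\State $\hat n\gets$ CountNodes; \quad $g\gets C\,q(k',\hat n)$; \quad $N\gets\lceil g/L\rceil$
\State draw a fresh sample of rate $g$
\State for each unresolved $v$: \ $(S_v,r_v)\gets$ Greedy$(v,g/k')$
\State simulate $N$ fresh walks from uniformly random nodes
\For{each unresolved $v$}
\State $\hat P(v)\gets D/\hat n+{}$the average of $R$ over the walks, for the kernel $S_v$
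\State if $N\hat P(v)\ge Mr_v$, declare $v$ resolved with estimate $\hat P(v)$
\EndFor
\EndWhile
\State \Return the targets in order of decreasing estimate
\end{algorithmic}
\end{algorithm}

Running KernelRank side by side with plain walk sampling and with an exhaustive visit gives our first result. Formally:
\begin{theorem}\label{thm:ub}
Fix $\alpha\in(0,1)$. There is an $(\epsilon,\eta)$-correct algorithm, using \jump\ and \links\ and knowing neither $n$ nor $p$, whose cost on every $(n,k,p)$-instance is
\[
O\big(\min\{n,\ \lambda/p,\ (k\lambda n^2)^{1/3}\}\big).
\]
The hidden constant depends only on $\alpha$.
\end{theorem}

\subsection{A Matching Lower Bound}\label{sub:lb}
For the lower bounds we fix $\alpha_0\in(0,1)$ and allow any $\alpha\in[\alpha_0,1)$. Constants depend only on $\alpha_0$.
Let $\kappa=\alpha_0^{1/(1-\alpha_0)}$. Since $(1-1/L)^L$ increases with $L$, we have $\kappa\le\alpha^L\le\alpha$.

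The hard instances consist of many copies of a small graph, each of which may hide a source of score.
A \emph{cell} is a graph with a distinguished childless node, the \emph{exit}, together with a probability distribution over \emph{activations}.
An activation is a change of the arcs that leaves those incident to the exit as they are. It \emph{touches} the nodes whose incident arcs change.
The \emph{mass} of a cell, activated or not, is the sum over its non-exit nodes $z$ of the probability that the walk from $z$ reaches the exit.
\begin{definition}
For $w\ge1$ and $\mu\ge\kappa^2$, a cell is a \emph{$(w,\mu)$-cell} if
\begin{enumerate}
\item a random activation touches each given node with probability at most $2/w$;
\item without activation, the mass is at most $\mu/100$;
\item after any activation, the mass is between $\mu$ and $5\mu/\kappa^2$.
\end{enumerate}
\end{definition}
\begin{lemma}\label{lem:compose}
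Let $m=\lceil C_0\lambda\rceil$ for a large enough constant $C_0$.
Give each of $k$ targets a self-loop, $\lceil m\mu/100\rceil$ parents with no other arcs, and $m$ disjoint copies of a $(w,\mu)$-cell whose exits are identified with the target.
Then every $(\epsilon,\eta)$-correct algorithm has cost $\Omega(k\lambda w)$ on some graph obtained by activating some of the cells.
This remains true if a fixed disjoint graph, possibly containing further targets, is added.
\end{lemma}
\begin{lemma}\label{lem:cellA}
Let $w,\ell,s$ be positive integers with $\ell\le\min\{w,L\}$, and let $\mu=\kappa^2\ell s$.
If $w\le\mu s/100$, there is a $(w,\mu)$-cell with at most $10ws$ non-exit nodes.
\end{lemma}
\noindent Choosing the parameters yields:
\begin{theorem}\label{thm:lb}
There is a constant $c>0$ such that the following holds whenever $2\le k\le cn$ and $p\le c/k$.
Under any graph exploration model, every $(\epsilon,\eta)$-correct algorithm has cost
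\[
\Omega\big(\min\{n,\ L\lambda/p,\ (k\lambda Ln^2)^{1/3}\}\big)
\]
on some $(n,k,p)$-instance, even if it knows $n$ and $p$.
\end{theorem}
\noindent Theorems~\ref{thm:ub} and~\ref{thm:lb} give~(\ref{eq:fixed}).

They also settle the approximation of a single score when $n$ is known.
In that case the algorithm of Theorem~\ref{thm:ub} returns $(1\pm\epsilon)$-approximations, and its analysis also covers $k=1$.
Conversely, two runs of an approximation algorithm form a $(3\epsilon,2\eta)$-correct ranking algorithm for two targets, if $\epsilon\le1/4$ and $\eta\le1/6$.
In that range, the worst-case cost of approximating one score is therefore
$\Theta(\min\{n,\ n^{2/3}\epsilon^{-2/3}\ln^{1/3}(1/\eta)\})$.
For constant $\eta$, Markov's inequality turns this expected cost into a bound for every execution.

\section{Damping Factors Close to One}\label{sec:L}
In this section $\alpha\ge1/2$ is arbitrary and all constants are absolute.
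Greedy loses the product of $L$ and $n/g$.
We first replace this product by a sum, up to logarithms (Subsection~\ref{sub:trees}).
We then show that the resulting bound is nearly optimal (Subsection~\ref{sub:cycles}).

\subsection{Backward Trees}\label{sub:trees}
In the random spanning forest generated by Wilson's algorithm~\cite{Wilson} from our walks, node $z$ lies in the tree rooted at $v$ with probability $\pi(z)$.
We produce a set with these marginals by working backwards from $v$, accepting or rejecting one arc at a time.
Each decision requires a coin whose bias $\varphi$ is an unknown absorption probability.
Tossing it by running a walk may cost $L$ queries. We toss it exactly with $O(\varphi L\ln(2L))$ queries, plus at most one, by looking first at the parts of the walk most likely to fail.
\begin{lemma}\label{lem:tree}
Suppose that $v$ has been queried, and that a number $0<d(u)\le\out(u)$ is available for every $u$ that has a child.
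Let $B=\max_u\min\{\out(u),\,L\out(u)/d(u)\}$.
One can draw a set $T$ of queried nodes with $\Pr[z\in T]=\pi(z)$ for every $z$, at cost $O\big((B+L\ln(2L))\,nP(v)\big)$.
\end{lemma}
\noindent The union of enough such sets contains every node with large $\pi$, and is thus an accurate kernel.
\begin{lemma}\label{lem:forest}
Let $H=\ln(4L\hat n/\zeta)$. There is a procedure Forest$(v,b)$ that, given $\hat n$ and a sample of rate $g$, makes at most $b+1$ queries and returns a pair $(S,r)$.
If $n/2\le\hat n\le2n$, then $S$ is $r$-accurate with probability at least $1-\zeta$, and with probability at least $15/16$
\[
r=O\big(H^2\,(L+n/g)\,nP(v)/b\big).
\]
\end{lemma}
\noindent Using Forest in place of Greedy, and with $Q$ as in~(\ref{eq:Q}), we obtain:
\begin{theorem}\label{thm:ubL}
For every $\alpha\in[1/2,1)$ there is an $(\epsilon,\eta)$-correct algorithm, using \jump\ and \links\ and knowing neither $n$ nor $p$, whose cost on every $(n,k,p)$-instance is $O(Q\log(n/\eta))$.
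\end{theorem}

\subsection{Lower Bounds from Hidden Cycles}\label{sub:cycles}
The cell of Lemma~\ref{lem:cellA} hides an ancestor with unusually few children.
When walks are long, an ancestor can also be strong because the walks that stray from its route to the target are brought back to try again.
Such an ancestor has the same outdegree as its peers.
\begin{lemma}\label{lem:cellB}
Let $L\ge16$, $J=1+\lceil\log_2\log_2L\rceil$ and $\ell=\lfloor L\rfloor$. Let $w\ge\ell$ and $s\ge J$ be integers, and let $\mu=\kappa^2\ell s$.
If $w\le\mu L/(1200J^2)$, there is a $(w,\mu)$-cell with at most $10ws$ non-exit nodes.
\end{lemma}
\begin{theorem}\label{thm:lbL}
There is an absolute constant $c>0$ such that the following holds whenever $\alpha\in[1/2,1)$, $2\le k\le cn$ and $p\le c/k$.
Under any graph exploration model, every $(\epsilon,\eta)$-correct algorithm has cost $\Omega(Q/\log\log(8L))$ on some $(n,k,p)$-instance.
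\end{theorem}
\noindent For fixed $\alpha$ the optimal cost is $\Theta(Q)$.
This cannot hold uniformly in $\alpha$, because hidden cycles also make high confidence more expensive. Formally:
\begin{theorem}\label{thm:logs}
Let $k=2$, $\epsilon=1$ and $p=1/n$. There is a sequence of triples $(n,\alpha,\eta)$ with $\eta\to0$ along which, under any graph exploration model, every $(\epsilon,\eta)$-correct algorithm has cost at least $Q\cdot(\ln(1/\eta))^{1/3-o(1)}$ on some $(n,k,p)$-instance.
\end{theorem}

\section{Conclusions}
For a fixed damping factor, the cheapest of three strategies is optimal up to a constant under every exploration model: visiting all ancestors, sampling walks, and KernelRank.

On the practical side, an interface that offers \jump\ and \links\ gains at most a constant factor in worst-case cost from any further local or global query. Targets should be processed together, since most of the work can be shared.

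On the theoretical side, two questions remain.
For unbounded $L$ our bounds differ by a factor $O(\log(n/\eta)\log\log(8L))$, and by Theorem~\ref{thm:logs} an exact formula must be more involved than $Q$.
Also, our upper bounds concern the expected number of queries. We have not shown that, as $\eta\to0$, the same bounds can be met in every execution.

\appendix
\section{Appendix}

\subsection{A concentration bound}
\begin{lemma}\label{lem:conc}
Let $Y_1,Y_2,\ldots\ge0$ be adapted to a filtration $(\mathcal F_t)$, and let $\mu_t=\E[Y_t\mid\mathcal F_{t-1}]$. Suppose that
\begin{equation}\label{eq:mgf}
\E[e^{x(Y_t-\mu_t)}\mid\mathcal F_{t-1}]\le e^{2x^2\mu_t}\qquad\text{for }|x|\le1/2.
\end{equation}
Let $U_t=\sum_{i\le t}Y_i$ and $V_t=\sum_{i\le t}\mu_i$.
With probability at least $1-\zeta$, every $t$ with $\max\{U_t,V_t\}\ge M$ satisfies $|U_t-V_t|\le\gamma V_t$.
\end{lemma}
\begin{proof}
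Let $\Lambda=\ln(2/\zeta)$. For $x=\pm\gamma/4$, the process $\exp(x(U_t-V_t)-2x^2V_t)$ is a nonnegative supermartingale starting at $1$.
By Ville's maximal inequality, with probability at least $1-\zeta$ neither process ever exceeds $e^\Lambda$.
Then $|U_t-V_t|\le\gamma V_t/2+4\Lambda/\gamma$ for all $t$.
If $V_t\ge8\Lambda/\gamma^2$, the right side is at most $\gamma V_t$.
Otherwise both $V_t$ and $U_t$ are at most $12\Lambda/\gamma^2<M$.
\end{proof}
\noindent Indicator variables satisfy~(\ref{eq:mgf}), since $e^x-1-x\le x^2$ for $|x|\le1/2$.

\subsection{Proof of Lemma~\ref{lem:kernel}}
\begin{proof}
Let $X_0=z,X_1,\ldots$ be the nodes visited by the walk.
The difference $\pi(z)-\pi_S(z)$ is the probability that the walk ends at $v$ and visits some node outside $S$.
Since $v\in S$, the probability that this happens with the last such visit at time $t$ and node $u$ is $\Pr[X_t=u]\,\rho_S(u)$. Hence
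\begin{equation}\label{eq:last}
\pi(z)-\pi_S(z)=\E[R\mid X_0=z].
\end{equation}
The right side is at most $L\max_u\rho_S(u)$.
Conditioning on the first visit outside $S$ shows that the left side is at most $\max_{u\notin S}\pi(u)$. This proves the first claim.

Averaging~(\ref{eq:last}) over $z$ gives $P(v)=D/n+\E R$.
For the moments we use Kac's classical argument. We have
$R^j\le j!\sum_{t_1\le\dots\le t_j}\rho_S(X_{t_1})\cdots\rho_S(X_{t_j})$.
By the Markov property and~(\ref{eq:last}), given the walk up to time $t_{j-1}$, the sum of $\rho_S(X_{t_j})$ over $t_j\ge t_{j-1}$ has expectation at most $r$.
Applying this $j-1$ times leaves $j!\,r^{j-1}\E R$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:greedy}}
\begin{proof}
The bound on the queries is immediate.
Since $d(u)\le\out(u)$ whenever $u$ has a child, each recorded kernel has $\rho_S\le\beta$, and is $L\beta$-accurate by Lemma~\ref{lem:kernel}.

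Let $Z=\sum_u\pi(u)\out(u)/d(u)$.
By~(\ref{eq:step}), $a_S(u)\le\out(u)\pi(u)$. So in each iteration $\beta$ is at most the term of $Z$ belonging to the node being added.
These nodes are distinct. Hence the smallest recorded $\beta$ is at most $Z/b$, which also holds after an early halt.

The nodes are sampled independently, each with probability $\sigma=1-e^{-g/n}\ge1/(1+n/g)$.
A binomial variable $X$ with parameters $j$ and $\sigma$ satisfies $\E[1/(1+X)]\le1/((j+1)\sigma)$, and $\max\{1,X\}\ge(1+X)/2$.
Thus $\E[\out(u)/d(u)]\le2/\sigma$ and $\E Z\le2(1+n/g)\,nP(v)$.
Markov's inequality completes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:count}}
\begin{proof}
Let $Y_t$ indicate that the $t$-th call is a repeat, so that $\mu_t=c_t/n$.
The procedure halts within $n+M$ calls, and at that time $U_t=M$ and $V_t=M\hat n/n$.
Optional stopping gives $\E\hat n=n$, and Lemma~\ref{lem:conc} gives the accuracy.
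Each repeat has $c_t\ge1$, so $\hat n\ge1$.

Let $a=\min\{n,\lceil\sqrt{nM}\rceil\}$. At most $a+M$ calls are made while $c_t<a$.
Every later call is a repeat with probability at least $a/n$, so at most $Mn/a\le M+\sqrt{nM}$ more calls are made in expectation.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ub}}\label{apx:ub}
\begin{proof}
\emph{One round.} Fix a round of KernelRank and an unresolved target $v$, and condition on the earlier rounds. Write $(S,r)$ for $(S_v,r_v)$.
Except with probability $2\zeta$, we have $|n/\hat n-1|\le\gamma$ and $S$ is $r$-accurate. (Greedy is always accurate; the second $\zeta$ is for later use with Forest.)
Condition on such $\hat n,S,r$.
If $r=0$, then $R=0$ and $v$ is resolved with $\hat P(v)=P(v)\,n/\hat n$.

If $r>0$, let $Y_t=(D/\hat n+R_t)/r$, where $R_t$ is the value of $R$ on the $t$-th walk.
With $y=\E R/r\le\mu_t$, Lemma~\ref{lem:kernel} gives, for $|x|\le1/2$,
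\[
\E e^{xR/r}\le1+xy+y\sum_{j\ge2}|x|^j\le e^{xy+2x^2y}.
\]
So~(\ref{eq:mgf}) holds, and the conclusion of Lemma~\ref{lem:conc} fails with probability at most $\zeta$. Suppose it holds.
We have $U_N=N\hat P(v)/r$, and $V_N$ is within a factor $1\pm\gamma$ of $NP(v)/r$.
If $v$ is resolved, then $U_N\ge M$, and therefore
\begin{equation}\label{eq:acc}
(1-\gamma)^2P(v)\le\hat P(v)\le(1+\gamma)^2P(v).
\end{equation}
Conversely, if
\begin{equation}\label{eq:need}
r\le \frac{g\,P(v)}{4LM},
\end{equation}
then $V_N\ge2M$, so $U_N\ge M$ and $v$ is resolved.

By Lemma~\ref{lem:greedy} with $b=g/k'$, inequality~(\ref{eq:need}) holds with probability at least $15/16$ as soon as $g^2\ge128L^2Mk'n(1+n/g)$.
This is the case when $\hat n$ is accurate and $C$ is large enough in terms of $\alpha$.
In summary, $v$ is resolved in this round with probability at least $15/16-3\zeta\ge7/8$. It is resolved in violation of~(\ref{eq:acc}) with probability at most $3\zeta$.

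\emph{All rounds.} Let $k_j$ be the number of unresolved targets after $j$ rounds, so that $\E k_j\le k8^{-j}$.
Some final estimate violates~(\ref{eq:acc}) with probability at most $3\zeta\sum_j\E k_j<\eta/25$.
Otherwise the ranking is correct, because $((1+\gamma)/(1-\gamma))^2<1+\epsilon$.

For the cost, suppose $k\lambda\le n$.
Given $\hat n$, the part of a round after CountNodes costs $O(g+k'+L)$.
We have $q(k',\hat n)=O((1+\hat n/n)\,q(k',n))$ and $\E\hat n=n$. So the whole round costs $O(q(k',n))$, which is $O((k'/k)^{1/3}q(k,n))$.
By Jensen's inequality $\E(k_j/k)^{1/3}\le2^{-j}$. The total cost is thus $O(q(k,n))=O((k\lambda n^2)^{1/3})$.

\emph{The other two strategies.}
The second strategy simulates walks from random nodes until at least $M$ have ended at each target, and estimates scores by frequencies.
By Lemma~\ref{lem:conc}, all estimates are within a factor $1\pm\gamma$ except with probability $k\zeta=\eta/100$.
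For $t\ge2M/p$, a Chernoff bound shows that more than $t$ walks are needed with probability at most $ke^{-tp/8}$.
As $M\ge4\ln k$, the expected number of walks is $O(M/p)$. By Wald's identity the cost is $O(L\lambda/p)$.

The third strategy queries the targets and all their ancestors, and computes each $nP(v)$ exactly. It makes at most $n$ queries.

We run the three strategies in turn, one query at a time, and return the first answer.
The error probability is below $\eta$, and the cost is within a constant factor of the smallest of the three costs.
If $k\lambda>n$, then $(k\lambda n^2)^{1/3}>n$, so no bound on the cost of KernelRank is needed.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:compose}}
\begin{proof}
Form $k_0=\lfloor k/2\rfloor$ pairs of targets; a leftover target gets no active cells.
For each pair $i$, an independent fair bit $B_i$ designates one target as \emph{low} and the other as \emph{high}.
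Each cell of a low target is activated with probability $\theta_0=1/20$, and each cell of a high target with probability $\theta_1=(1+9\epsilon)/20\le1/2$.
Given the bits, these choices and the activations themselves are independent.
Let $q$ be the expected number of queries on this random instance. We show that $q=\Omega(k\lambda w)$.

\emph{The ranking reveals the bits.}
A walk that reaches a target ends there. So $nP(v)$ equals $1+\alpha\lceil m\mu/100\rceil$ plus the masses of the cells of $v$.
Let $\Delta\ge0.99\mu$ be the mean mass of an activated cell minus the mass of an inactive one.
Under activation probability $\theta$, the mean of $nP(v)$ is $x_0+\theta m\Delta$, where $x_0\le2+m\mu/50\le m\Delta/20$ for large $C_0$.

All masses are $O(\mu)$. By Hoeffding's inequality, for large $C_0$, with probability at least $1-\eta/5$ every $nP(v)$ is within $\epsilon m\Delta/10$ of its mean.
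Then a low target has $nP(v)\le m\Delta/5$, and its partner exceeds it by at least $\epsilon m\Delta/4$. The ratio of their scores is above $1+\epsilon$.
Hence the output of the algorithm gives all the bits with probability at least $1-1.2\eta$.

\emph{A query reveals little.}
We help the algorithm by disclosing a whole cell as soon as one of its touched nodes is queried. We may assume that no query is repeated.
The \emph{transcript} consists of the algorithm's coins and all the answers.
For fixed coins, the event that a given transcript occurs is an intersection of events that concern one cell each.
So the bits are independent given the transcript.

Let $e_i\le1/2$ be the posterior probability of the less likely value of $B_i$.
Let $Z_i$ be the log-likelihood ratio of the transcript under the true bits against the same bits with $B_i$ flipped.
By Bayes' rule, $Z_i$ is the logarithm of the posterior odds of the true value of $B_i$. Thus
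\[
\E[Z_i\mid\text{transcript}]=\psi(e_i),\qquad\text{where }\ \psi(x)=(1-2x)\ln\frac{1-x}{x}.
\]

By the chain rule, $\E Z_i$ is the expected sum, over the queries, of the Kullback--Leibler divergence between the two conditional laws of the answer.
Only queries to undisclosed cells of pair $i$ contribute. Consider such a query.
Let $\Gamma$ be the probability that a random activation touches an already queried node of that cell.
Let $\Gamma'\le\min\{2/w,1-\Gamma\}$ be the probability that it touches the present node and no earlier one.
The query discloses the cell with probability
\[
f(\theta)=\frac{\theta\,\Gamma'}{1-\theta\,\Gamma}\le\min\{1/2,\ 2/w\}.
\]
Given whether it does so, the law of the answer does not depend on $\theta$.
Also $f(\theta_0)\le f(\theta_1)\le(1+9\epsilon)(1+\epsilon)f(\theta_0)$.
The divergence between Bernoulli laws of means $x$ and $y$ is at most $(x-y)^2/(y(1-y))$, so the query contributes $O(\epsilon^2/w)$.
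Summing over the pairs,
\begin{equation}\label{eq:info}
\E\sum_i\psi(e_i)=O(\epsilon^2q/w).
\end{equation}

\emph{Much must be revealed.}
Let $\bar e$ be the average of the $e_i$.
Given the transcript, all bits are guessed correctly with probability at most $\prod_i(1-e_i)\le(1-\bar e)^{k_0}$.
By Markov's inequality, with probability at least $1/9$ the conditional error probability is at most $1.35\eta\le0.45$.
In that case $\bar e\le0.45$ and $k_0\bar e\le-\ln(1-1.35\eta)\le2\eta$.

On $(0,0.45]$ we have $\psi(x)=\Omega(\ln(6/x))$. Since $k\le3k_0$, it follows that $\psi(\bar e)=\Omega(\ln(k/\eta))$ with probability at least $1/9$.
The function $\psi$ is nonnegative and convex on $(0,1/2]$, so the left side of~(\ref{eq:info}) is at least $k_0\,\E\psi(\bar e)=\Omega(k\ln(k/\eta))$.
Hence $q=\Omega(k\lambda w)$. A fixed disjoint graph affects none of these steps.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cellA}}\label{apx:cellA}
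\begin{proof}
A \emph{bundle} consists of $s$ disjoint directed paths of $2\ell$ nodes each.
To \emph{divert} a path node to a node $x$ is to delete its outgoing arc, if it has one, and give it an arc to $x$.
To divert a bundle to $x$ at position $j\in\{\ell+1,\ldots,2\ell\}$ is to divert the $j$-th node of each of its paths.
If the walk from $x$ reaches the exit with probability $h$, the nodes of the diverted bundle have total mass
\begin{equation}\label{eq:bundle}
hs\sum_{i=1}^j\alpha^i\ \in\ [\,h\kappa\ell s,\ 2\ell s\,].
\end{equation}

The \emph{feeder} consists of $\lceil w/\ell\rceil$ bundles, and has at most $4ws$ nodes.
To \emph{attach} it to $x$ is to divert a uniformly random bundle to $x$ at a uniformly random position.
There are at least $w$ choices, and each feeder node is touched by at most two of them.

The cell consists of the feeder and $w$ \emph{decoys}. Each decoy points to the exit and to $s$ private childless nodes.
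An activation picks a uniformly random decoy $x$, deletes its $s$ private arcs, and attaches the feeder to $x$.
There are at most $6ws$ non-exit nodes, and each is touched with probability at most $2/w$.
The inactive mass is at most $w/s\le\mu/100$.
After activation $h=\alpha\ge\kappa$. By~(\ref{eq:bundle}), the mass is then at least $\mu$ and at most $\mu/100+1+2\ell s\le5\ell s$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lb}}\label{apx:lb}
\begin{proof}
Let $Q_1$ be the minimum in the statement. Choose a small constant $\delta>0$, and then $c$ small in terms of $\delta$.

\emph{Case $k\lambda\le\delta^2n$.} In this case hidden constants do not depend on $\delta$ or $c$.
Let $q=\delta Q_1$. Checking the three terms of $Q_1$, and using $p\le c/k$, gives $k\lambda\le q\le\delta n$.
With $m$ as in Lemma~\ref{lem:compose}, set
\begin{equation}\label{eq:par}
w=\Big\lfloor\frac q{k\lambda}\Big\rfloor,\qquad \ell=\min\{w,\lfloor L\rfloor\},\qquad s=\Big\lfloor\frac n{24kmw}\Big\rfloor.
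\end{equation}
Then $s=\Theta(n/q)=\Omega(1/\delta)$.
Lemma~\ref{lem:cellA} requires $w/(\ell s^2)\le\kappa^2/100$.
This ratio is $O(\delta^2)$ if $\ell=w$, and $O(q^3/(k\lambda Ln^2))=O(\delta^3)$ otherwise. So the cell exists for small $\delta$.

The graph of Lemma~\ref{lem:compose} has at most $12kmws\le n/2$ nodes, and we pad it to $n$ with isolated nodes.
Whichever cells are active, every target has score at least
\[
\frac{\alpha m\mu}{100n}=\Omega\Big(\frac{\lambda\ell}q\Big)=\Omega\Big(\min\Big\{\frac1k,\frac{L\lambda}q\Big\}\Big)=\Omega\Big(\min\Big\{\frac pc,\frac p\delta\Big\}\Big),
\]
which is at least $p$. Lemma~\ref{lem:compose} gives cost $\Omega(k\lambda w)=\Omega(q)$.

\emph{Case $k\lambda>\delta^2n$.}
Increase $\epsilon$ towards $1$ and $\eta$ towards $1/3$ continuously, and then, if necessary, decrease $k$ by one at a time.
Stop at the first values $\epsilon',\eta',k'$ with $k'\lambda'\le\delta^2n$.
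This happens with $k'\ge2$, because $n\ge2/c$.
Moreover $k'\lambda'\ge\delta^2n/2$, since each decrement changes $k\ln(3k)$ by a factor less than $2$.

Build the instance of the first case for these values.
Give each of the other $k-k'$ targets a self-loop and $\lceil pn/\alpha\rceil$ private parents, so that its score is at least $p$.
This uses at most $k(2+pn/\alpha)\le n/2$ of the padding nodes.
An $(\epsilon,\eta)$-correct algorithm is also $(\epsilon',\eta')$-correct, so its cost is $\Omega(k'\lambda')=\Omega(n)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:tree}}
\begin{proof}
\emph{The process.}
First toss a coin of bias $\varphi=\pi(v)$. On tails return $T=\emptyset$; on heads set $T=\{v\}$.
From then on we maintain $T$ and a set of \emph{rejected} arcs.
The \emph{modified walk} behaves like a walk, except that it stays in place when it picks a rejected arc, and is absorbed when it reaches $T$.

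While there is a non-rejected arc $e=(u,y)$ with $u\notin T$ and $y\in T$, we test it.
That is, we toss a coin whose bias $\varphi$ is the probability that the modified walk from $u$ is absorbed through $e$.
On heads we add $u$ to $T$, and on tails we reject $e$. Each arc is tested at most once.

\emph{The marginals.}
Let $h(z)$ be the current probability that the modified walk from $z$ is absorbed, with $h=0$ if $T=\emptyset$.
After the first coin $\E h(z)=\pi(z)$, since $\pi(z)$ is $\pi(v)$ times the probability of reaching $v$ from $z$.

Consider a test of $e=(u,y)$. On heads, $h(u)$ becomes $1$.
On tails, a walk that picks $e$ starts afresh from $u$, so the new value $h'(u)$ satisfies $h'(u)=h(u)-\varphi+\varphi h'(u)$.
The expected new value is therefore $\varphi+(1-\varphi)h'(u)=h(u)$.
For any other $z$,
\[
h(z)=\Pr[\text{absorbed without visiting }u]+\Pr[\text{visit }u]\,h(u),
\]
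and the test changes neither probability. So $h(z)$ is a martingale.
At the end $h$ is the indicator of $T$, whence $\Pr[z\in T]=\pi(z)$.
Each head adds one node to $T$, so summing over all coins tossed,
\begin{equation}\label{eq:sumphi}
\E\sum\varphi=\E|T|=nP(v).
\end{equation}

\emph{Tossing a coin.}
Each coin asks whether a walk from a node $u$ eventually makes a given move $e$ at $u$.
For the first coin, $u=v$ and $e$ is the stop move. For the others, $e$ is an arc and the walk is the modified one.
Let $\nu$ be the probability of $e$ at each visit to $u$, and assume for now that $u$ has been queried.

Cut the walk into independent excursions from $u$.
Draw the number $I$ of excursions that precede the first choice of $e$, so that $\Pr[I=i]=\nu(1-\nu)^i$.
The coin is heads if and only if all these $I$ excursions return to $u$.
Each of them begins with a move at $u$ conditioned to differ from $e$.
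It has an independent \emph{lifetime} $K$, the number of further moves it may make before a stop move, with $\Pr[K=j]=(1-\alpha)\alpha^j$.

Let $\tau$ be the number of further moves the excursion would need to return to $u$ with unlimited lifetime.
Here $\tau=\infty$ if its first move is a stop move, or if it is absorbed, is lost, or never returns.
The excursion returns if and only if $\tau\le K$, and simulating it takes at most $\min\{\tau,K\}$ queries.
We draw all $I$ lifetimes in advance, simulate the excursions \emph{in order of increasing lifetime}, and answer tails at the first failure.

To bound the cost, define for $j\ge1$
\[
c_j=\E\min\{\tau,j\}=\sum_{i<j}\Pr[\tau>i],\qquad
F_j=\Pr[K<j,\ \tau>K]=\sum_{i<j}(1-\alpha)\alpha^i\Pr[\tau>i].
\]
Let $F=\Pr[\tau>K]$, so that $\varphi=\nu/(\nu+(1-\nu)F)$.
The ratio $F_j/(1-\alpha^j)$ is an average, with decreasing weights, of the first $j$ terms of the nonincreasing sequence $\Pr[\tau>i]$.
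It is therefore at least $c_j/j$, and at least $F$. With $A_j=\nu+(1-\nu)F_j$, this gives
\[
(1-\nu)c_j\le\frac{jA_j}{1-\alpha^j},\qquad \frac\nu{A_j}\le\frac\varphi{1-\alpha^j}.
\]
An excursion of lifetime $j$ is simulated only if no excursion of smaller lifetime fails. So the expected number of queries is at most
\begin{align*}
\sum_{j\ge1}(1-\alpha)\alpha^jc_j\sum_{i\ge1}i\,\nu(1-\nu)^i(1-F_j)^{i-1}
&=\sum_{j\ge1}(1-\alpha)\alpha^j\,\frac{\nu(1-\nu)c_j}{A_j^2}\\
&\le\varphi\sum_{j\ge1}\frac{(1-\alpha)\,j\,\alpha^j}{(1-\alpha^j)^2}.
\end{align*}
For $j\le L$ we have $1-\alpha^j\ge j/(2L)$, so the $j$-th term of the last sum is at most $4L/j$.
For $j>L$ we have $1-\alpha^j\ge1/2$, and these terms add up to at most $4L$.
The coin thus costs $O(\varphi L\ln(2L))$. By~(\ref{eq:sumphi}), all coins together cost $O(L\ln(2L)\,nP(v))$.

\emph{Avoiding the query on $u$.}
When $e$ is an arc, heads requires the event $\mathcal E$ that none of the $I$ excursions begins with a stop move.
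We have $\Pr[\mathcal E]=\nu/(\nu+1-\alpha)\le L/\out(u)\le L/d(u)$.
Draw $\xi$ uniformly from $[0,1]$ and realize $\mathcal E$ as $\{\xi<\Pr[\mathcal E]\}$.
If $\xi\ge L/d(u)$, answer tails without any query.
Otherwise query $u$ and decide $\mathcal E$. If it fails, answer tails. If it holds, draw $I$ and the first moves from their law given $\mathcal E$, and proceed as above.

This changes neither the bias nor our bound on the cost of the excursions, and every node that joins $T$ has been queried.
An arc $(u,y)$ is tested with probability at most $\Pr[y\in T]=\pi(y)$.
By~(\ref{eq:step}), the expected number of queries on the nodes $u$ is at most
\[
\sum_u\min\Big\{1,\frac L{d(u)}\Big\}\sum_{y:\,u\to y}\pi(y)\le\frac B\alpha\,nP(v).\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:forest}}
\begin{proof}
Let $X_u$ be the number of jumps of the sample that landed on children of $u$. It is Poisson with mean $g\out(u)/n$.
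Set $d(u)=X_u\hat n/(4g)$ if $X_u\ge6H$, and $d(u)=1$ otherwise.

Forest queries $v$ and draws independent sets $T_1,T_2,\ldots$ by the procedure of Lemma~\ref{lem:tree}.
It pays one unit for each query and one for each node that joins a set, and halts just before the total would exceed $b$.
If $t$ sets were completed, it returns $S=\{v\}\cup T_1\cup\dots\cup T_t$ and $r=2H/(t+1)$.

Assume $n/2\le\hat n\le2n$, so that $ne^{-H}\le\zeta/2$.
We use the Chernoff bounds $\Pr[X\ge x]\le e^{-x/6}$ for $x\ge2\E X$, and $\Pr[X\le\E X/2]\le e^{-\E X/8}$.

\emph{Accuracy.}
Except with probability $\zeta/2$, every $u$ has $X_u<\max\{2\E X_u,6H\}$. Then $d(u)\le\out(u)$ for every $u$ with a child, and Lemma~\ref{lem:tree} applies.
Imagine the sequence $T_1,T_2,\ldots$ continued forever.
Except with a further probability $\zeta/2$, each $u$ with $\pi(u)>0$ lies in one of its first $\lceil H/\pi(u)\rceil$ sets.
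Then $u\notin S$ implies $t\,\pi(u)<H$. So $\pi(u)\le r$, which is also true for $t=0$ since then $r\ge1$.
By Lemma~\ref{lem:kernel}, $S$ is $r$-accurate.

\emph{The size of $r$.}
Except with probability $\zeta$, the bounds $d(u)\le\out(u)$ hold and, in addition, every $u$ with $\E X_u\ge12H$ has $X_u\ge\E X_u/2$.
These nodes have $d(u)\ge\out(u)/16$, and all the others have $\out(u)<12Hn/g$. Hence $B\le16L+12Hn/g$.
Since $\ln(2L)\le H$, the expected payment for one set is $\chi=O(H(L+n/g)\,nP(v))$.
By Markov's inequality, the first $\lfloor b/(32\chi)\rfloor$ sets are completed with probability at least $31/32$. In that case $r\le64H\chi/b$.
Finally, $\zeta+1/32\le1/16$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ubL}}
\begin{proof}
In KernelRank, replace Greedy by Forest and use
\[
q(k,n)=\ln(4Ln/\zeta)\,\big((k\lambda Ln^2)^{1/3}+L(k\lambda n)^{1/2}\big).
\]
By Lemma~\ref{lem:forest}, inequality~(\ref{eq:need}) holds with probability at least $15/16$ once $\hat n$ is accurate and $g^2$ exceeds a large constant times $H^2Lk'\lambda n(L+n/g)$.
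A large absolute constant $C$ ensures the latter. The analysis of one round in~\ref{apx:ub}, and the bound on the error probability, now apply unchanged.

The new $q$ still satisfies $q(k',\hat n)=O((1+\hat n/n)\,q(k',n))$, because $(1+\ln x)x^{2/3}\le3x$ for $x\ge1$.
It also satisfies $\max\{k',L\}\le q(k',n)\le(k'/k)^{1/3}q(k,n)$.
So KernelRank costs $O(q(k,n))$ when $k\lambda\le n$. If moreover $L\le n$, then $\ln(4Ln/\zeta)=O(\log(n/\eta))$.
If $k\lambda>n$ or $L>n$, the third term of $Q$ exceeds $n$ and no bound on KernelRank is needed.
The other two strategies cost $O(L\lambda/p)$ and at most $n$, as before.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cellB}}
\begin{proof}
Let $t_0$ be the largest power of two not exceeding $L/(3J)$, a quantity which is at least $1$ for $L\ge16$.
For $j=1,\ldots,J$ let $t_j=2^{\lfloor(\log_2t_{j-1})/2\rfloor}$ and $d_j=t_{j-1}/t_j$.
Then $t_0>L/(6J)$, $t_J=1$ and $d_j\le2t_j$.

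\emph{The inactive cell.}
Take the feeder of~\ref{apx:cellA} and $\lceil w/t_1\rceil$ trees with levels $1,\ldots,J$.
The root of a tree has level $1$ and points to the exit. Each node of level $j<J$ is pointed to by $d_{j+1}$ nodes of level $j+1$.
A tree has $t_1/t_j$ nodes of level $j$. As $t_1\le w$, the cell has between $w/t_j$ and $2w/t_j$ of them.

Each node of level $j$ also points to $d_j-1$ private \emph{helpers}, so its outdegree is $d_j$.
Its helpers point to the first node of a private directed path of $t_j$ nodes, its \emph{detour}.
With helpers and detours, one tree has at most $3Jt_1\le L$ nodes, and all the trees have at most $6Jw\le6ws$.
With the feeder, there are at most $10ws$ non-exit nodes.

The walk from a node of level $j$ reaches the exit with probability at most $1/(d_1\cdots d_j)=t_j/t_0$.
No other non-exit node leads to the exit. So the mass is at most $2Jw/t_0\le12J^2w/L\le\mu/100$.

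\emph{Activations.}
Pick a uniformly random node $x$ of level $J$.
For each of the $J$ tree nodes on the route from $x$ to the exit, divert a uniformly random node of its detour to $x$. Then attach the feeder to $x$.
A node of level $J$ is touched with probability at most $1/w$, and a node in a detour of level $j$ with probability at most $(t_j/w)(2/t_j)=2/w$.
Helpers and the other tree nodes are never touched.

Consider the walk from $x$ with stop moves suppressed. It consists of independent attempts, each of which finishes at the exit or back at $x$.
An attempt reaches level $j$ with probability $1/t_j$. It then makes at most $t_j+2\le3t_j$ moves from that node, its helpers and its detour.
So an attempt has expected length at most $3J$, and it succeeds with probability $1/t_0$.
By Wald's identity, the time $\tau$ to reach the exit has $\E\tau\le3Jt_0\le L$.

By Jensen's inequality, the actual walk from $x$ reaches the exit with probability $\E\alpha^\tau\ge\alpha^L\ge\kappa$.
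By~(\ref{eq:bundle}), the mass is at least $\mu$.
Only one tree and one bundle are affected, so the mass is at most $\mu/100+L+2\ell s\le5\ell s$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lbL}}
\begin{proof}
Take $\alpha_0=1/2$, and let $Q_1$ and $\delta$ be as in~\ref{apx:lb}, decreasing $\delta$ and $c$ if needed.
If $k\lambda>\delta^2n$, we have already proved the bound $\Omega(n)$. So assume $k\lambda\le\delta^2n$.
If $L<16$, then $Q=O(Q_1)$ and Theorem~\ref{thm:lb} suffices. Otherwise let
\[
Q_2=\frac1J\min\{n,\ L\lambda/p,\ L(k\lambda n)^{1/2}\}.
\]
Since $Q\le Q_1+JQ_2$, it is enough to prove the bound $\Omega(Q_2)$ when $Q_2>Q_1$.

Let $q=\delta Q_2\ge k\lambda$, and choose $w,\ell,s$ by~(\ref{eq:par}). Then $s=\Theta(n/q)=\Omega(J/\delta)$, so $s\ge J$.
If $\ell=w$, Lemma~\ref{lem:cellA} applies as before. Otherwise $\ell=\lfloor L\rfloor$ and
\[
\frac{wJ^2}{\mu L}=O\Big(\frac{q^2J^2}{k\lambda L^2n}\Big)=O(\delta^2),
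\]
so Lemma~\ref{lem:cellB} applies.
As $q\le\delta L\lambda/p$, the bounds of~\ref{apx:lb} on the size and on the scores are unchanged. Lemma~\ref{lem:compose} gives cost $\Omega(q)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:logs}}
\begin{proof}
Let $t$ be a large integer and $L=t^2$. Then $\alpha\ge3/4$, and we may take $\kappa=1/4$.
The graph $G$ has two targets $v_1,v_2$ with self-loops, and the following parts.
\begin{itemize}
\item There are $4t^5$ private parents of $v_1$.
\item There are $t^7$ \emph{groups}, each with $t$ decoys, $t^3$ helpers and a directed path of $t$ nodes. Each decoy points to $v_2$ and to all helpers of its group. Each helper points to the first node of its group's path.
\item There are $t^6$ bundles as in~\ref{apx:cellA}, with $\ell=s=t^2$.
\end{itemize}
Thus $n=\Theta(t^{10})$. We have $3t^5\le nP(v_1)\le5t^5$ and $nP(v_2)\le t^5+1$, so $v_1$ must be ranked first.

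A \emph{variant} of $G$ is obtained as follows. Choose a decoy $x$, and delete its arcs to all but $t$ of its helpers.
Divert one node of its group's path to $x$. Divert $640t$ distinct bundles to $x$, each at some position.
There are at most $n^{643t}$ variants.

In a variant, with stop moves suppressed, the walk from $x$ reaches $v_2$ in expected time at most $(t+1)(t+2)\le2L$.
The actual walk therefore reaches $v_2$ with probability at least $\alpha^{2L}\ge1/16$.
By~(\ref{eq:bundle}), $nP(v_2)\ge640t\cdot t^4/64=10t^5$, so $v_2$ must be ranked first.

We claim that, for every set $X$ of at most $t^8/8$ nodes, some variant touches no node of $X$.
Some group contains at most $t/8$ nodes of $X$. In it, choose a decoy $x\notin X$ and keep $t$ helpers that include all those in $X$.
Divert a path node such that neither it nor its successor is in $X$.
Further, at least half of the bundles contain at most $t^2/4$ nodes of $X$.
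A node rules out at most two of the $t^2$ positions, so each such bundle can be diverted without touching $X$. This proves the claim.

Let $\eta=n^{-644t}$, and suppose that a $(1,\eta)$-correct algorithm has cost at most $t^8/48$ on $G$.
With probability at least $1/2$, it makes at most $t^8/8$ queries on $G$ and ranks $v_1$ first.
By the claim, for each such outcome of its coins it runs identically on some variant.
So it errs on some variant with probability at least $n^{-643t}/2>\eta$, a contradiction.

The cost on $G$ is therefore $\Omega(t^8)$. On the other hand $\lambda=\Theta(\ln(1/\eta))=\Theta(t\log t)$, and
\[
Q=O\big(t^{23/3}\log^{1/3}t+t^{15/2}\log^{1/2}t\big)=O\big(t^{23/3}\log^{1/3}t\big).
\]
The ratio of the two is $\Omega((t/\log t)^{1/3})=(\ln(1/\eta))^{1/3-o(1)}$.
\end{proof}

\end{document}
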